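\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sH}{\mathsf H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\CE}{\mathrm{CE}}
\DeclareMathOperator{\Sym}{Sym}
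\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\title{The range of secondary representation stability\\ for ordered configuration spaces of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller--Wilson proved secondary representation stability for the rational homology of ordered configuration spaces of noncompact manifolds, with no estimate on the stable range. We give an explicit range for all noncompact surfaces. For $k$ points in an orientable surface of finite type and genus $g\geq1$, the range extends past the primary stable range by a number of homological degrees of order $\sqrt{gk}$, and we show that this order is optimal. We also show that tertiary and all higher order representation stability fail for these surfaces. Both results disprove a conjecture of Miller--Wilson. Along the way we prove a quadratic bound on the syzygies of modules over the twisted skew-commutative algebra $\bigwedge(\Sym^2)$ in characteristic zero, answering a case of a question of theirs.
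\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to determine the range in which secondary representation stability holds for configuration spaces of surfaces. Miller--Wilson \cite{MW} showed that the unstable rational homology of these spaces eventually stabilizes under the addition of pairs of orbiting points. They conjectured that this happens in a linear range, and that it is the second of an infinite sequence of stability patterns. We show that for orientable surfaces of positive genus the correct bound is quadratic, and that the conjectured sequence ends at its second term.

\subsection{Stable ranges for configuration spaces}

Let $M$ be a connected noncompact surface, and let $F_k(M)$ be the space of $k$ distinct ordered points in $M$. Fix an embedding $\iota\colon M\sqcup\R^2\hookrightarrow M$ whose restriction to $M$ is isotopic to the identity. Each class $\alpha\in H_a(F_b(\R^2))$ then gives a map
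\[t_\alpha\colon H_{n-a}(F_{k-b}(M))\longrightarrow H_n(F_k(M)).\]
Write $t$ for this map when $\alpha$ is a single point, and $t'$ when $\alpha\in H_1(F_2(\R^2))$ is a pair of orbiting points. By Church--Ellenberg--Farb \cite[Theorem 6.4.3]{CEF} and Miller--Wilson \cite[Theorem 3.12]{MW}, the image of $t$ generates $H_n(F_k(M))$ under $\fS_k$ when $n<k/2$. Secondary stability concerns the weaker condition
\begin{equation}\label{span}
H_n(F_k(M);\Q)=\Q[\fS_k]\cdot\big(\operatorname{im}t+\operatorname{im}t'\big).
\end{equation}

\begin{theorem}[Miller--Wilson {\cite[Theorem 1.2]{MW}}]
If $M$ has finite type, then \eqref{span} holds for $n\leq\frac{k-1}2+r(k)$, where $r$ is some function tending to infinity.
\end{theorem}

Their proof relies on a Noetherianity theorem of Nagpal--Sam--Snowden \cite{NSS}, and gives no information on $r$. The theorem also applies in dimensions at least three, but there $t'=0$ and $t$ alone suffices for $n<k$ \cite[Theorem 3.27]{MW}. We therefore consider only surfaces. The first form of our main theorem is as follows.

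\begin{theorem}\label{range}
Let $M$ be a connected noncompact surface.
\begin{enumerate}
\item[(a)] If $M$ is orientable of genus $g$ with $0<g<\infty$, then \eqref{span} holds for
\[n<\frac k2+\min\Big(\frac k6,\ \frac{\sqrt{gk}}5\Big).\]
For all other $M$, it holds for $n<\frac k2+\frac k6$.
\item[(b)] If $M$ is orientable of finite type and genus $g\geq1$, then for infinitely many $k$ there is an $n\leq\frac k2+\sqrt{gk}$ for which \eqref{span} fails.
\end{enumerate}
\end{theorem}

\begin{remark}
Linear ranges have been obtained under hypotheses that make the relevant modules free. Bibby--Gadish \cite{BG} treat spaces for which $H^*_c\to H^*$ is zero, and Ho \cite{Ho} treats spaces for which certain products on $H^*_c$ vanish. This covers planar surfaces, but excludes orientable surfaces of positive genus. Without such hypotheses, Ho bounds the derived indecomposables of a different family of operators. For the once-punctured torus, Wawrykow \cite{Wa} proved \eqref{span} on the line $n=\frac k2+1$ for $k>4$. We know of no earlier explicit unbounded function $r$ for an orientable surface of positive genus.
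\end{remark}

\subsection{Reformulation in terms of modules}

Let $R$ be a field of characteristic zero, and let $A$ be the twisted skew-commutative algebra $\bigwedge(\Sym^2R)$. Its modules are the $\mathrm{FIM}^+$-modules of \cite{MW}. For $i\geq0$, let
\[\W^M_i(k)=H_0^{\FI}\Big(H_{\frac{k+i}2}(F(M);R)\Big)_k\]
be the quotient of $H_{(k+i)/2}(F_k(M);R)$ by the $\fS_k$-span of the image of $t$. It is zero when $k+i$ is odd. The map $t'$ makes $\W_i^M$ an $A$-module, and the main theorem of Miller--Wilson \cite[Theorem 1.4]{MW} says that it is finitely generated when $M$ has finite type.

For an $A$-module $Q$, let $H_j^A(Q)=\Tor_j^A(R,Q)$, and let $\deg Q=\sup\{k:Q_k\neq0\}$. Thus $\deg H_0^A(Q)$ is the generation degree of $Q$.

\begin{theorem}\label{main}
Let $M$ be a connected noncompact orientable surface of finite type and genus $g\geq1$. For all $i\geq0$,
\[\frac i2+\frac{i^2}{4g}\ \leq\ \deg H_0^A(\W_i^M)\ \leq\ \max\Big(3i,\ i+\frac{4i^2}g\Big).\]
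Moreover, for all $j\geq1$,
\[\deg H_j^A(\W_i^M)\leq 2j+\max\Big(3i,\ i+\frac{i(4i+2j+8)}g\Big).\]
\end{theorem}

This determines the generation degree within a factor of $16$, uniformly in $i$, the genus, and the number of punctures. The presentation of $\W_i^M(k)$ in terms of $\W_i^M(k-2)$ and $\W_i^M(k-4)$ in \cite[Corollary 1.5]{MW} is valid when $H_0^A$ and $H_1^A$ vanish in degree $k$. It therefore holds for $k>2+\max(3i,\,i+i(4i+10)/g)$.

\subsubsection*{The proof of the stable range}

We realize $\W_i^M$ as the homology of a complex of free $A$-modules. In Section~\ref{algebra} we bound the rows and columns of the Young diagrams that can occur in the generators of such a homology module. The argument is an induction that localizes at one generator of $A$ at a time, and uses Bott's theorem to undo each localization. In Section~\ref{config}, a Laplacian estimate turns the bound on rows into a bound on degrees. The lower bound comes from explicit determinantal cycles. Noetherianity of $A$ is not used.

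Our localization is a variant of the specialization in \cite{NSS} and of Draisma's shift-and-localize method \cite{Dr}. Sam--Snowden \cite{SSreg} bounded regularity for twisted commutative algebras generated in degree one. The Laplacian is the one studied by Getzler \cite{G2}, following Kostant. The cycles were suggested by the rectangular diagrams in the resolutions of Pfaffian ideals \cite[Section 6.4]{We} and by Sam--Snowden--Weyman \cite{SSW}.

\subsection{Other results}

\subsubsection*{Failure of higher order stability}

For $d\geq2$, Miller--Wilson define modules $\W[d]_i^M$, with $\W[2]_i^M=\W_i^M$, over an algebra $\mathfrak L^2_d$ generated by $H_{d-1}(F_d(\R^2))$. The group of minimal generators $H_0^{\mathfrak L_d^2}(\W[d]_i^M)(k)$ is the quotient of $H_n(F_k(M);R)$, where $i=dn-(d-1)k$, by the $\fS_k$-span of the images of all $t_\alpha$ with $\alpha\in H_{b-1}(F_b(\R^2))$ and $b\leq d$. For connected surfaces, \cite[Conjecture 3.31]{MW} predicts that this group vanishes for $k>(d^2+d)i$. When $d=2$, Theorem~\ref{main} contradicts this for every $i>22g$. When $d\geq3$, there is no bound of any kind.

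\begin{theorem}\label{higher}
Let $M$ be as in Theorem~\ref{main}, and let $d\geq3$. For infinitely many $i\geq0$, the $\mathfrak L_d^2$-module $\W[d]_i^M$ has minimal generators in arbitrarily large degrees.
\end{theorem}

\subsubsection*{Syzygies over $\bigwedge(\Sym^2R)$}

The last question in \cite[Section 3.6]{MW} asks whether the degrees of the generators and relations of a module bound the degrees of all its syzygies, as Church--Ellenberg \cite{CE} proved for FI-modules. For the algebra $A$ in characteristic zero, the answer is yes.

\begin{theorem}\label{syzygies}
If an $A$-module $Q$ has $\deg H_0^A(Q)\leq m$ and $\deg H_1^A(Q)\leq m$, then $\deg H_j^A(Q)\leq(3m+2j+2)^2$ for all $j$.
\end{theorem}

Quadratic growth in $m$ is unavoidable; see Remark~\ref{sharp}.

\section{Algebraic foundations}\label{algebra}

This section contains the algebra behind the upper bounds. We fix conventions in Section~\ref{review}, and define two notions of regularity for $A$-modules in Section~\ref{rows}. In Section~\ref{slice} we introduce the slice functor and use it to bound regularity. In Section~\ref{general} we deduce Theorem~\ref{syzygies}; that subsection is not needed for configuration spaces.

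\subsection{Review of twisted algebras and Schur functors}\label{review}

We refer to Sam--Snowden \cite{SS} for background. An \emph{FB-module} $Q$ is a sequence of $\fS_k$-representations $Q_k$. Ours take values in super vector spaces over $R$, and $\otimes$ is the Day convolution with the Koszul sign rule. Shifts of parity are left out of the notation. A partition $\lambda$ \emph{occurs} in $Q$ if its Specht module is a summand of $Q_{|\lambda|}$.

For a finite-dimensional super vector space $U$, let
\[Q[U]=\bigoplus_kQ_k\otimes_{\fS_k}U^{\otimes k}.\]
This construction is exact and preserves tensor products, and the functor $U\mapsto Q[U]$ determines $Q$. Given a homogeneous basis of $U$, each basis vector $x$ defines a grading on $Q[U]$, which we call \emph{$x$-weight}.

Call $U$ \emph{pure} if it is purely even or purely odd. For even $U$, the Specht module of $\lambda$ evaluates to the irreducible $GL(U)$-representation of highest weight $\lambda$, or to zero if $\lambda$ has too many rows. For odd $U$, the same holds with the transpose $\lambda'$. In particular, an FB-module that vanishes on pure spaces of arbitrarily large dimension vanishes on all $U$.

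The algebra $A[U]$ is the free supercommutative algebra on symbols $e(a,b)$, bilinear in $a,b\in U$, with
\[e(a,b)=(-1)^{|a||b|}e(b,a),\qquad |e(a,b)|=|a|+|b|+1.\]
For pure $U$ it is a finite-dimensional exterior algebra. An $A$-module without parity, as in \cite{MW}, is regarded as a supermodule by giving $Q_k$ parity $\lfloor k/2\rfloor$.

The \emph{free} $A$-modules are those of the form $A\otimes F$. Since FB-modules are semisimple, every module $Q$ has a minimal free resolution, with terms $A\otimes H_j^A(Q)$. Hence $Q$ is free if and only if it is projective, if and only if $H_1^A(Q)=0$. The groups $H_j^A(Q)$ are also the homology of a Koszul complex with terms $\Sym^j(\Sym^2R)\otimes Q$, and $H^A_j(Q)[U]=\Tor_j^{A[U]}(R,Q[U])$. We call $Q$ \emph{small} if it is a subquotient of a finitely generated free module.

\subsection{Row and column regularity}\label{rows}

From now on, $u$ denotes an even vector and $v$ an odd one. Put $\lambda^u=\lambda$ and $\lambda^v=\lambda'$. For $x\in\{u,v\}$, let $S^x[U]$ be the subalgebra of $A[U\oplus Rx]$ generated by $e(x,U)$. Since $e(v,v)=0$,
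\begin{equation}\label{factor}
A[U\oplus Rx]=A[U]\otimes S^x[U]\otimes E^x,\qquad E^u=R\oplus R\,e(u,u),\quad E^v=R.
\end{equation}

\begin{definition}
For an $A$-module $Q$, let $\rho_x(Q)$ be the infimum of the integers $\rho$ such that, for all $U$ and $b$, the group $\Tor_b^{S^x[U]}(R,Q[U\oplus Rx])$ vanishes in $x$-weights greater than $\rho+b$.
\end{definition}

The Koszul complex shows that, in each $x$-weight, these groups are the values on $U$ of an FB-module. So it suffices to test large pure $U$ of parity opposite to $x$. For such $U$, the algebra $S^x[U]$ is an ordinary polynomial ring, graded by $x$-weight. If $Q$ is small, then $Q[U\oplus Rx]$ is a finitely generated module over it. The usual description of Castelnuovo--Mumford regularity by local cohomology \cite[Chapter 4]{Ei} then shows that $\rho_x(Q)\leq\rho$ provided that
\begin{equation}\label{CM}
H^a_\fm(Q[U\oplus Rx])_N=0\quad\text{for }N+a>\rho
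\end{equation}
for all such $U$, where $\fm\subset S^x[U]$ is the irrelevant ideal.

\begin{lemma}\label{diagrams}
If $\lambda$ occurs in $H_j^A(Q)$, then $\lambda^x_1\leq\rho_x(Q)+2j$ and $\lambda^x_{j+1}\leq\rho_x(Q)+j$.
\end{lemma}

\begin{proof}
We use the following fact twice. If $B'$ and $B''$ are free supercommutative algebras on weight vectors, then filtering the Koszul complex shows that every weight of $\Tor_j^{B'\otimes B''}(R,X)$ is a weight of some $\Tor_c^{B''}(R,R)\otimes\Tor^{B'}_{j-c}(R,X)$.

Let $U$ have a basis $x_1,\dots,x_n$ of the parity of $x$, with $n>j+|\lambda|$. Let $A'\subset A[U]$ be generated by the $e(x_a,x_b)$ with $a<b$. For each $a$, it is the tensor product of $S^{x_a}[\langle x_b:b\neq a\rangle]$ with an algebra of $x_a$-weight zero. Hence all $x_a$-weights of $\Tor_b^{A'}(R,Q[U])$ are at most $\rho_x(Q)+b$.

Now $A[U]$ is the tensor product of $A'$ with the algebra generated by the $e(x_a,x_a)$, and $\lambda^x$ is a weight of $H_j^A(Q)[U]$. So there are integers $c_a\geq0$, with sum $c\leq j$, such that
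\[\lambda^x_a\leq\rho_x(Q)+(j-c)+2c_a\quad\text{for all }a.\]
Taking $a=1$ gives the first bound. For the second, note that $c_a=0$ for some $a\leq j+1$.
\end{proof}

\subsection{The slice functor}\label{slice}

Put $\tau=e(u,v)$, an even element. Then $A[U\oplus Ru\oplus Rv]=A[U]\otimes B[U]$, where $B[U]$ is freely generated by $\tau$, $e(u,u)$, $e(u,U)$ and $e(v,U)$. Let $R_1$ be the one-dimensional module on which $\tau$ acts by $1$, and all other generators of $A[U]\otimes B[U]$ act by $0$.

\begin{definition}
The \emph{slice} of an $A$-module $Q$ is the $A$-module $\sigma Q$ with
\[(\sigma Q)[U]=R_1\otimes_{B[U]}Q[U\oplus Ru\oplus Rv].\]
It decomposes as $\bigoplus_{w\in\Z}\sigma_wQ$, where $w$ is the $u$-weight minus the $v$-weight.
\end{definition}

For any FB-module $F$ we have
\begin{equation}\label{tensor}
\sigma(Q\otimes F)=\sigma Q\otimes F[-\oplus Ru\oplus Rv],\qquad \sigma A=A.
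\end{equation}
So if $Q$ is free and finitely generated in degrees $\leq m$, then $\sigma_wQ$ is free and finitely generated in degrees $\leq m-|w|$.

\begin{lemma}\label{exact}
If $Q$ is small, then $\Tor_b^{B[U]}(R_1,Q[U\oplus Ru\oplus Rv])=0$ for $b>0$. Consequently $\sigma$ is an exact functor from small modules to small modules, and
\begin{equation}\label{torslice}
\Tor_j^{A[U\oplus Ru\oplus Rv]}\big(R_1,Q[U\oplus Ru\oplus Rv]\big)\cong H_j^A(\sigma Q)[U].
\end{equation}
\end{lemma}

\begin{proof}
The groups in question are values of FB-modules, so we may take $U$ even. Put $\widetilde U=U\oplus Ru$, and extend a basis of $U$ by $u$. Then $B[U]=S^v[\widetilde U]\otimes\Lambda$, where $\Lambda$ is the exterior algebra on the elements $\theta_a=e(u,a)$, for $a$ in this basis.

The module $Q[\widetilde U\oplus Rv]$ is finitely generated over the polynomial ring $S^v[\widetilde U]$ and is $GL(\widetilde U)$-equivariant. It is therefore locally free away from the origin. It remains to show that its fibre $\overline Q$ at the point $\tau=1$, $e(v,U)=0$ is free over $\Lambda$.

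Let $\xi_a\in\mathfrak{gl}(\widetilde U\oplus Rv)$ be the odd operator sending $a$ to $v$ and killing the other basis vectors. The $\xi_a$ anticommute. They kill $S^v[\widetilde U]$ because $e(v,v)=0$, so they act on $\overline Q$. There we have $\xi_a\theta_b+\theta_b\xi_a=c_a\delta_{ab}$, with $c_u=\pm2$ and $c_a=\pm1$ otherwise. Thus $\overline Q$ is a module over the Clifford algebra $\operatorname{End}_R(\Lambda)$, and so is a sum of copies of $\Lambda$.
\end{proof}

The next lemma shows that the slice controls all local cohomology except $H^0_\fm$ and $H^1_\fm$. Rows and columns are exchanged in the process. Define
\[\beta_u(Q)=2+\sup_w\big(|w|+\rho_v(\sigma_wQ)\big),\qquad\beta_v(Q)=\sup_w\big(|w|+\rho_u(\sigma_wQ)\big).\]

\begin{lemma}\label{bott}
Let $Q$ be small, let $\{x,y\}=\{u,v\}$, and let $U\neq0$ be pure of the parity of $y$. Then $H_\fm^a(Q[U\oplus Rx])_N=0$ whenever $a\geq2$ and $N+a>\beta_x(Q)$.
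\end{lemma}

\begin{proof}
Let $\PP=\operatorname{Proj}S^x[U]$, with tautological sequence $0\to\cR\to e(x,U)\otimes\cO\to\cO(1)\to0$. Let $\cQ$ be the sheaf associated to $Q[U\oplus Rx]$. It is a sheaf of modules over the exterior algebra $A[U]$. Let $\mathcal K$ be the Koszul complex computing $R\otimes^{\mathbb L}_{A[U]}\cQ$, and let $\cT_j$ be its $j$th homology sheaf. All these sheaves are coherent and $GL(U)$-equivariant. Hence they are homogeneous vector bundles, and taking homology commutes with taking fibres.

We first describe $\cT_j$. Write $U=U'\oplus Ry$, and let $p\in\PP$ be the point $e(x,U')=0$. The fibre of $\cQ$ at $p$ is $R_1\otimes_{S^x[U]}Q[U\oplus Rx]$, and the higher Tor groups of this tensor product vanish. By \eqref{factor}, the fibre of $\cT_j$ is
\[\Tor_j^{A[U\oplus Rx]}\big(E^x\otimes R_1,\ Q[U\oplus Rx]\big).\]
The Levi subgroup at $p$ is $GL(U')\times GL(Ry)$. Its second factor acts on this fibre by $y$-weight minus $x$-weight, and on the fibre of $\cO(l)$ with weight $l$.

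If $x=v$, then $E^x\otimes R_1=R_1$. If $x=u$, it is an extension of two copies of $R_1$, with $u$-weights $0$ and $2$. By \eqref{torslice}, the bundle $\cT_j$ is therefore filtered by bundles $\mathbf S_\mu\cR\otimes\cO(l)$, where $\mu=\lambda^y$ for some $\lambda$ occurring in some $H_j^A(\sigma_wQ)$. Here $-l\leq|w|$ if $x=v$, and $-l\leq|w|+2$ if $x=u$. Lemma~\ref{diagrams} gives
\begin{equation}\label{mubound}
\mu_{j+1}-l\leq\beta_x(Q)+j.
\end{equation}

Fix $N$, and suppose that $\cQ(N)$ has nonzero higher cohomology. Let $c\geq1$ be maximal with $H^c(\PP,\cQ(N))\neq0$. Two spectral sequences converge to the hypercohomology of $\mathcal K(N)$. Their terms in total degree $b-j$ are
\[\Tor_j^{A[U]}\big(R,H^b(\PP,\cQ(N))\big)\qquad\text{and}\qquad H^b(\PP,\cT_j(N)).\]
In the first, the term with $j=0$ and $b=c$ is nonzero by Nakayama's lemma, and it survives because $c$ is maximal. So $H^{c+j}(\PP,\mathbf S_\mu\cR\otimes\cO(l+N))\neq0$ for some $j\geq0$ and some $(\mu,l)$ satisfying \eqref{mubound}.

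By Bott's theorem \cite[Corollary 4.1.9]{We}, if $b\geq1$ and $H^b(\PP,\mathbf S_\mu\cR\otimes\cO(s))\neq0$, then the weight $(\mu_1-1,\dots,\mu_b-1,s+b,\mu_{b+1},\dots)$ is dominant. Hence
\[l+N+c+j\leq\mu_{c+j}-1\leq\mu_{j+1}-1,\]
and \eqref{mubound} gives $N+c+1\leq\beta_x(Q)$. The lemma follows, since $H_\fm^a(Q[U\oplus Rx])_N=H^{a-1}(\PP,\cQ(N))$ for $a\geq2$.
\end{proof}

\begin{proposition}\label{regularity}
Let $C$ be a bounded complex of free $A$-modules, finitely generated in degrees $\leq m$. Suppose that the homology modules of $\sigma^rC$ are free. Then every homology module $Q$ of $C$ satisfies
\[\rho_u(Q)\leq m+r+2,\qquad\rho_v(Q)\leq m+r+1.\]
\end{proposition}

\begin{proof}
Call the two bounds $b_u$ and $b_v$. We induct on $r$. If $r=0$, the complex splits, so $Q$ is a summand of a term $A\otimes F$ of $C$. By \eqref{factor}, the $S^x[U]$-module $(A\otimes F)[U\oplus Rx]$ is free on generators of $x$-weight at most $b_x$.

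Let $r\geq1$. Each complex $\sigma_wC$ satisfies the hypotheses with $(m-|w|,r-1)$ in place of $(m,r)$, and its homology is $\sigma_wH_*(C)$. By induction, $\beta_x(H_n(C))\leq b_x$ for all $n$ and both $x$. So Lemma~\ref{bott} gives \eqref{CM}, with $\rho=b_x$, for $a\geq2$ and all the modules $H_n(C)$.

For $a\leq1$, use the spectral sequence
\[E_2^{a,-n}=H_\fm^a\big(H_n(C)[U\oplus Rx]\big)\Longrightarrow\mathbb H_\fm^{a-n}\big(C[U\oplus Rx]\big).\]
The terms of $C[U\oplus Rx]$ are free over $S^x[U]$, so their local cohomology lies in cohomological degree $\dim U$. Since $C$ is bounded, $E_\infty^{a,-n}=0$ for $a\leq1$ once $U$ is large. These terms receive no differentials. Their differentials land in columns $a'\geq a+2$, which vanish in weights $N>b_x-a'$. Therefore $E_2^{a,-n}$ vanishes in weights $N>b_x-a$.
\end{proof}

\subsection{Syzygies of arbitrary modules}\label{general}

Let $V$ have even basis $u_1,\dots,u_r$ and odd basis $v_1,\dots,v_r$. The module $(\sigma^rQ)[U]$ is obtained from $Q[U\oplus V]$ by setting $e(u_c,v_c)=1$ for all $c$, and setting all other generators that involve $V$ to zero.

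\begin{lemma}\label{split}
Let $f$ be a map between free modules that are finitely generated in degrees $\leq m$, and let $r=2m$. Then $\sigma^rf$ has free kernel and cokernel.
\end{lemma}

\begin{proof}
Fix an even space $U$. Let $Y$ be the $A$-module with $Y_k=((U\oplus V)^*)^{\otimes k}$, in which a pair $\{a,b\}$ acts by inserting the tensor $\sum_c(u_c^*\otimes v_c^*+v_c^*\otimes u_c^*)$ in positions $a$ and $b$. We first show that $H_1^A(Y)_k=0$ for $k\leq m$.

A basis element of the Koszul complex in degree $k$ consists of a partial matching of $\{1,\dots,k\}$ and a basis vector of $(U\oplus V)^*$ in each unmatched position. Give an edge $\{a,b\}$ the height $2(a-b)^2$. Give $u_c^*$ and $v_c^*$ in position $a$ the height $(c-2a)^2$, and give vectors of $U^*$ height zero. We have
\[(c-2a)^2+(c-2b)^2\geq2(a-b)^2,\]
with equality exactly when $c=a+b$. So the total height filters the complex, and the associated graded differential replaces the edge $\{a,b\}$ by the single summand with $c=a+b\leq r$.

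Assign the colour $c$ to positions holding $u_c^*$ or $v_c^*$, the colour $a+b$ to the ends of an edge $\{a,b\}$, and the colour $0$ to all other positions. The graded differential preserves colourings. For a fixed colouring, the pairs $\{a,b\}$ with both ends coloured $a+b$ are disjoint. The graded complex is thus a sum of tensor products of two-term complexes with injective differential. It has no higher homology, which proves the claim.

Let $\mathcal C$ be the category of free modules finitely generated in degrees $\leq m$. Consider the functors from $\mathcal C$ to vector spaces
\[X(Q)=(\sigma^rQ)[U],\qquad X_0(Q)=R\otimes_{A[U]}X(Q).\]
A functional on $Q[U\oplus V]$ is the same as a map of FB-modules $Q\to Y$, and it factors through $X_0(Q)$ exactly when this map is $A$-linear. Thus $X_0=\Hom_A(-,Y)^*$. By the claim, $Y$ agrees in degrees $\leq m$ with an object of $\mathcal C$. So $X_0$ is dual to a representable functor, and is injective among linear functors on $\mathcal C$.

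Powers of the augmentation ideal of $A[U]$ give the kernel of $X\to X_0$ a finite filtration by copies of $X_0$. Hence $X\to X_0$ has a natural section, which induces a natural isomorphism $A[U]\otimes X_0\cong X$ by Nakayama's lemma. It follows that $X(f)=A[U]\otimes X_0(f)$ has free kernel and cokernel over $A[U]$. As $U$ was arbitrary, $H_1^A$ vanishes on the kernel and cokernel of $\sigma^rf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{syzygies}]
The module $Q$ is the cokernel of a map $f$ of free modules generated in degrees $\leq m$. Since $H_j^A$ commutes with filtered colimits, we may assume that they are finitely generated. By Lemma~\ref{split} and Proposition~\ref{regularity}, both $\rho_u(Q)$ and $\rho_v(Q)$ are at most $3m+2$. By Lemma~\ref{diagrams}, every diagram occurring in $H_j^A(Q)$ fits in a square of side $3m+2j+2$.
\end{proof}

\section{Configuration spaces}\label{config}

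We now turn to surfaces. In Section~\ref{model} we present $\W_i^M$ as the homology of a complex of free $A$-modules, and in Section~\ref{getzler} we prove two vanishing results for this complex. Section~\ref{upper} contains the upper bounds, Section~\ref{lower} the lower bounds and Theorem~\ref{higher}, and Section~\ref{questions} some open questions. Our statements are unaffected by field extensions, so we take $R=\R$. Unless stated otherwise, $M$ is a connected noncompact oriented surface of finite type and genus $g$.

\subsection{A Lie algebra model for the stabilization maps}\label{model}

Let $L=\bigoplus_{b\geq1}L_b$ be the free graded Lie algebra in FB-modules on one generator of degree $1$ and homological degree $1$. For a nonunital commutative differential graded algebra $\cS$, let
\[\CE(\cS)=\Sym\big((\cS\otimes L)[1]\big)\]
be the Chevalley--Eilenberg complex of $\cS\otimes L$, where $\cS^p$ is placed in homological degree $-p$. The functor $\CE$ preserves quasi-isomorphisms. We use the following description of the homology of configuration spaces. It is due to Getzler \cite{G1}, \cite[Section 2]{G2}; see also Knudsen \cite{Kn} and Petersen \cite{Pe}.

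\begin{theorem}\label{cited}
For an oriented surface $N$, not necessarily connected, there is an isomorphism of graded FB-modules $H_*(F(N);\R)\cong H_*(\CE(\Omega^*_c(N)))$. It is natural for orientation-preserving open embeddings, and takes disjoint unions to tensor products.
\end{theorem}

The isomorphism combines Poincar\'e duality with Getzler's resolution of $j_!\R$, for $j\colon F_k(N)\hookrightarrow N^k$, by constant sheaves on the diagonals. The last sentence of the theorem reflects the local nature of that resolution.

Let $\sH=H_c^1(M)$, with its intersection form $\omega$ of rank $2g$. The complex $\widetilde C=\CE(H_c^*(M))$ is the free graded commutative algebra on the following generators, for $\ell\in L_b$ and $h\in\sH$. The \emph{excess} of an element is twice its homological degree minus its degree.
\[\begin{array}{c|ccc}
&\text{degree}&\text{homological degree}&\text{excess}\\\hline
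e_\ell\in H^2_c(M)\otimes L_b&b&b-1&b-2\\
h\ell\in\sH\otimes L_b&b&b&b
\end{array}\]
The $e_\ell$ generate the algebra $P=H_*(F(\R^2))$. Those with $b=1$ give the FI-structure, and those with $b=2$ generate $A$. The differential $\partial$ is $P$-linear. It is the signed sum of all ways to replace two factors $h\ell$ and $h'\ell'$ by $\omega(h,h')\,e_{[\ell,\ell']}$.

\begin{proposition}\label{formal}
There is an isomorphism $H_*(F(M))\cong H_*(\widetilde C)$ under which $t_\alpha$ is multiplication by $\alpha\in P$.
\end{proposition}

\begin{proof}
Let $N\subset\iota(M)$ be the image of a compact core of $M$. Then $M\setminus N$ is a union of open annuli, one of which contains $\iota(\R^2)$. The boundary components of $N$ adjacent to the other annuli give a basis of the radical of $\omega$. Represent this basis by closed $1$-forms supported in disjoint thin collars in $N$, and let $\sH''$ be their span. Away from these collars, choose:
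\begin{itemize}
\item an open subsurface $O\subset N$ of genus $g$ with one end, and a space $\sH'$ of closed forms representing $H^1_c(O)$;
\item forms $\eta_0\in\Omega_c^2(O)$ and $\eta\in\Omega^2_c(\iota(\R^2))$ of integral $1$;
\item a form $\beta\in\Omega^1_c(M)$ with $d\beta=\eta-\eta_0$.
\end{itemize}
We pair $1$-forms by integrating their product. This pairing is nondegenerate on $\sH'$, so we may assume that $\beta$ is orthogonal to $\sH'$.

We claim that there is a subspace $K\subset\Omega_c^1(O)$ such that, with $J=\sH'\oplus K\oplus\R\beta$,
\begin{enumerate}
\item[(i)] $d$ is injective on $K$, and $K$ is orthogonal to $J$;
\item[(ii)] $J\wedge J\subset\R\eta_0\oplus dK$.
\end{enumerate}
Suppose that a finite-dimensional $K$ satisfies (i), and that a product $\gamma$ of two elements of $J$ violates (ii). Since $\beta\wedge\beta=0$, the form $\gamma$ has compact support in $O$. So $\gamma-(\int\gamma)\eta_0=d\kappa$ for some $\kappa\in\Omega_c^1(O)$.

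An element of $J$ that is orthogonal to all closed forms in $\Omega^1_c(O)$ is itself closed on $O$. Integrating its differential over $O$ shows that its $\beta$-component vanishes. It then lies in $\sH'$ by (i), and so it is zero. Hence every functional on $J$ is given by pairing with a closed form in $\Omega^1_c(O)$. We may therefore choose $\kappa$ orthogonal to $J$, and adjoin it to $K$. Starting from $K=0$ and treating all products of basis elements in turn, we obtain the claim after countably many steps.

Now consider the subalgebras
\[\cS_0=\sH'\oplus\sH''\oplus K\oplus dK\oplus\R\eta_0\subset\Omega_c^*(\iota(M)),\qquad\cS=\cS_0\oplus\R\beta\oplus\R\eta\subset\Omega_c^*(M).\]
Both inclusions are quasi-isomorphisms. Since $\eta$ annihilates $\cS$, the algebra $P=\CE(\R\eta)$ acts on the complex $\CE(\cS)$ by multiplication. The embedding $\iota|_M$ induces the identity on $H_*(F(M))$. Thus every class $z$ is represented by a cycle in $\CE(\cS_0)$, and by Theorem~\ref{cited} the product of $\alpha$ with this cycle represents $t_\alpha z$. Finally, the map $\cS\to H_c^*(M)$ that kills $K\oplus\R\beta$ and integrates $2$-forms is a quasi-isomorphism of algebras. It induces a $P$-linear quasi-isomorphism $\CE(\cS)\to\widetilde C$.
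\end{proof}

The generators $e_\ell$ with $\ell\in L_1$ do not appear in $\partial$, so they split off as a tensor factor of $\widetilde C$. Let $C$ be the complementary factor, and let $C_i$ be its part of excess $i$. Then
\[\W_i^M=\ker(C_i\to C_{i-2})\big/\operatorname{im}(C_{i+2}\to C_i).\]
Apart from the generators of $A$, every generator of $C$ has degree at most three times its excess. Hence $C_i=0$ for $i<0$, and $C_i$ is a free $A$-module, finitely generated in degrees $\leq3i$.

\subsection{Two vanishing results}\label{getzler}

In this subsection $g\geq1$. Let $D=A\otimes\Sym(\sH'\otimes L_1)\subset C$, again graded by excess. This is the complex studied in \cite{G2}. Write $C=D\otimes G$, where $G$ is the algebra on the remaining generators. Its part $G^{(s)}$ of excess $s$ is finite-dimensional and has degree at most $3s$.

Filter $C$ by the number of factors $e_\ell$ with $\ell\in L_{\geq3}$. The filtration is finite on each $C_i$, and the associated graded complex is $D\otimes G$ with zero differential on $G$. Therefore $\W_i^M$ has a finite filtration whose associated graded $A$-module is a subquotient of
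\begin{equation}\label{E1}
\bigoplus_{0\leq s\leq i}H_{s}(D)\otimes G^{(i-s)},
\end{equation}
where $H_s(D)$ is the homology in excess $s$.

\begin{lemma}\label{rank}
We have $\sigma^r\W_i^M=0$ for $i<2gr$.
\end{lemma}

\begin{proof}
By \eqref{tensor}, \eqref{E1} and Lemma~\ref{exact}, it suffices to show that $\sigma^rD$ is exact in excess less than $2gr$. Choose two bases $\{h\}$ and $\{h^\vee\}$ of $\sH'$ that are dual under $\omega$. The complex $(\sigma^rD)[U]$ is the tensor product of $D[U]$ with $2gr$ complexes $\R[X]\otimes\bigwedge(\xi)$, one for each pair $\xi=hu_c$, $X=h^\vee v_c$ with $1\leq c\leq r$. The differential of such a factor sends $\xi X^n$ to $\pm nX^{n-1}$. Its homology is spanned by $\xi$, which has excess $1$.
\end{proof}

\begin{lemma}\label{laplace}
If $\lambda$ occurs in $\W_i^M$, then $|\lambda|\leq\max\big(3i,\ i+i(\lambda_1-1)/g\big)$.
\end{lemma}

\begin{proof}
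We will show that a partition $\mu$ occurring in $H_s(D)$ satisfies
\begin{equation}\label{garland}
g(|\mu|-s)\leq s(\mu_1-1).
\end{equation}
This suffices: by \eqref{E1}, the diagram $\lambda$ contains such a $\mu$, with $s\leq i$ and $|\lambda|\leq|\mu|+3(i-s)$.

Evaluate on a large even space $U$ with a basis indexed by $a,b,c,d$. A symplectic basis of $\sH'$ identifies $D[U]$ with the exterior algebra on generators $e_{ab}=e_{ba}$, $p_{\nu a}$ and $q_{\nu a}$, where $1\leq\nu\leq g$. Use the same symbols for the multiplication operators. Choose the inner product for which the $p$'s and $q$'s are orthonormal and
\[e_{ab}e_{cd}^*+e_{cd}^*e_{ab}=\tfrac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).\]
Up to a nonzero scalar, $\partial=\sum e_{ab}\Delta_{ab}$, where $\Delta_{ab}=\sum_\nu q_{\nu b}^*p_{\nu a}^*$. As in \cite[Section 3]{G2}, we compute
\begin{gather*}
\partial\partial^*+\partial^*\partial=\tfrac14\sum_{a,b}(\Delta_{ab}+\Delta_{ba})^*(\Delta_{ab}+\Delta_{ba})+\sum_{a,b,c,d}e_{ab}e^*_{cd}\,[\Delta_{ab},\Delta_{cd}^*],\\
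[\Delta_{ab},\Delta_{cd}^*]=g\,\delta_{ac}\delta_{bd}-\sum_\nu\big(\delta_{ac}\,q_{\nu d}q_{\nu b}^*+\delta_{bd}\,p_{\nu c}p_{\nu a}^*\big).
\end{gather*}
The matrix units of $\mathfrak{gl}(U)$ act on the two tensor factors of $D[U]$ by
\[E'_{ab}=2\sum_ce_{ac}e_{bc}^*,\qquad E''_{ab}=\sum_\nu(p_{\nu a}p_{\nu b}^*+q_{\nu a}q_{\nu b}^*).\]
On the part with $j$ factors $e_{ab}$, it follows that
\[\partial\partial^*+\partial^*\partial\ \geq\ gj-\tfrac12\Omega,\qquad\text{where }\Omega=\sum_{a,b}E'_{ab}E''_{ba}.\]

In excess $s$, this part embeds in a sum of copies of $U^{\otimes2j}\otimes U^{\otimes s}$. There $\Omega$ acts as the sum of the transpositions $(k\ l)$ with $k\leq2j<l$. For fixed $l$, the sum over $k$ is self-adjoint and is conjugate to a Jucys--Murphy element. Its eigenvalues on the $\mu$-isotypic component are therefore contents of boxes of $\mu$ \cite{OV}, and so are at most $\mu_1-1$. Hence $\Omega\leq s(\mu_1-1)$ on that component. If $\mu$ occurs in homology, the component contains a nonzero harmonic vector, so $2gj\leq s(\mu_1-1)$. As $|\mu|=2j+s$, this is \eqref{garland}.
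\end{proof}

\subsection{Proof of the stable range}\label{upper}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
For $n\geq1$, consider the truncated complex
\[C_{\leq n}=(0\to C_n\to C_{n-2}\to\cdots).\]
It is bounded, and its terms are free and finitely generated in degrees $\leq3n$. Since $n-2<2g(n-1)$, Lemma~\ref{rank} shows that $\sigma^{n-1}C_{\leq n}$ is exact except at its leftmost term. This complex of projectives therefore splits, and its homology is free. Proposition~\ref{regularity} gives
\begin{equation}\label{rho}
\rho_u(Q)\leq3n+(n-1)+2=4n+1
\end{equation}
for every homology module $Q$ of $C_{\leq n}$.

The module $\W_0^M$ is a quotient of $C_0=A$, so it is generated in degree $0$. Let $i\geq1$, and let $\lambda$ occur in $H_0^A(\W_i^M)$. Then $\lambda$ occurs in $H_0^A(Z_i)$, where $Z_i=\ker(C_i\to C_{i-2})$. By \eqref{rho} with $n=i$ and Lemma~\ref{diagrams}, we have $\lambda_1\leq4i+1$. Since $\lambda$ also occurs in $\W_i^M$, Lemma~\ref{laplace} gives $|\lambda|\leq\max(3i,\,i+4i^2/g)$.

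Now let $i\geq0$, and let $\lambda$ occur in $H_j^A(\W_i^M)$. By \eqref{rho} with $n=i+2$ and Lemma~\ref{diagrams}, we have $\lambda_1\leq4i+9+2j$. The Koszul complex shows that $\lambda$ contains a partition of size $|\lambda|-2j$ that occurs in $\W_i^M$. Apply Lemma~\ref{laplace} to that partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}(a)]
Put $i=2n-k$. By primary stability we may assume $i\geq0$, and then \eqref{span} says that $H_0^A(\W_i^M)_k=0$. In all cases the hypothesis gives $3i<k$.

Suppose first that $M$ has finite type. If $M$ is orientable with $g\geq1$, then also $i+4i^2/g<\frac k3+\frac{16k}{25}<k$, and Theorem~\ref{main} applies. If $M$ is planar, then $\partial=0$, so $\W_i^M=C_i$ is generated in degrees $\leq3i$.

If $M$ is not orientable, let $o$ be its orientation local system. Petersen's version of Theorem~\ref{cited} with twisted coefficients \cite{Pe} shows that the Betti numbers of $F(M)$ are at most those of
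\[\Sym\Big(\bigoplus_bH^*_c(M;o^{\otimes b})\otimes L_b[1]\Big).\]
Since $H^2_c(M;\R)=0$, every generator here, other than the class of a point, has degree at most $\frac32$ times its homological degree. So $\dim H_n(F_k(M))=O(k^{3n/2})$ for fixed $n$. The FI-module $H_n(F(M))$ is free \cite[Theorem 4.1.5 and Section 6.4]{CEF}, and is therefore generated in degrees $\leq3n/2$. Our hypothesis says that $k>3n/2$.

Finally, let $M$ be arbitrary. Any class $z\in H_n(F_k(M))$ comes from a compact connected subsurface $N$. We may take $N$ nonorientable if $M$ is, of genus $g$ if $M$ is orientable of finite genus $g$, and of genus at least $k$ otherwise. Join $\iota(N)$ by a band to a closed disc in $\iota(\R^2)$, obtaining a surface $N'\cong N$. The class $z=\iota_*z$ comes from the interior of $N'$, and the inclusion of $\iota(N)$ and the disc defines stabilization maps for that interior. Apply the finite type case to it, and push forward to $M$.
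\end{proof}

\subsection{Indecomposable classes}\label{lower}

Assume $g\geq1$. Call a class in $H_*(F(M))$ \emph{indecomposable} if it does not lie in $P_+\cdot H_*(F(M))$, where $P_+$ is the part of $P$ of positive degree. Such a class is not in the $\fS_k$-span of the images of the stabilization maps $t_\alpha$, even when all $\alpha\in P_+$ are allowed.

\begin{proposition}\label{cycles}
Let $q,m,p\geq0$, and assume that $p=0$ or $q=1$. There is an indecomposable class with excess $i$ and degree $k$, where
\[i=2gq+m+2p,\qquad k=i+2qm+2c\quad\text{for some }0\leq c\leq\tbinom{q+1}2.\]
\end{proposition}

\begin{proof}
It suffices to find such a class after evaluating on a space $U$. Take $U$ with even basis $u_1,\dots,u_q$ and odd basis $v_0,\dots,v_q$. In $L[U]$ the $u_a$ are odd and the $v_b$ are even. Let $h_1,\dots,h_{2g}$ be a symplectic basis of $\sH'$ with $\omega(h_1,h_2)=1$. In $\widetilde C[U]$ the elements $h_\nu u_a$ and $e(u_a,u_{a'})$ are odd, while
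\[\tau_{ab}=e(u_a,v_b),\qquad Y_b=h_1v_b,\qquad X=h_1[u_1,u_1]\]
are even. We use $X$ only when $q=1$. Let $\delta_b$ be the maximal minor of the $q\times(q+1)$ matrix $(\tau_{ab})$ that omits column $b$. Put
\[\kappa=\sum_{b=0}^q(-1)^b\delta_bY_b,\qquad z=\prod_{a,\nu}h_\nu u_a,\qquad\Theta=\prod_{a\leq a'}e(u_a,u_{a'}).\]

We claim that $\zeta=\Theta\,\kappa^mX^pz$ is a cycle. Pairing two factors of $z$ produces some $e(u_a,u_{a'})$, which annihilates $\Theta$. Any two of the factors $Y_b$ and $X$ pair to zero, because $\omega(h_1,h_1)=0$. Pairing $X$ with a factor of $z$ gives zero, because $[u_1,[u_1,u_1]]=0$. The remaining terms vanish because $\phi=\kappa^m$ satisfies
\begin{equation}\label{pde}
\sum_b\tau_{ab}\frac{\partial\phi}{\partial Y_b}=0\qquad(1\leq a\leq q).
\end{equation}

We next construct a $P[U]$-linear map that detects $\zeta$. Choose a basis of $L[U]$ consisting of weight vectors and containing the $u_a$, the $v_b$, and their nonzero brackets of length two, up to sign. Extend the $h_\nu$ by a basis of $\sH''$. This gives generators for $\widetilde C[U]$. Let
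\[T=\R[\tau_{ab}]\otimes\textstyle\bigwedge\big(e(u_a,u_{a'})\big)\]
be the quotient of $P[U]$ by all its other generators. For a chain $\xi$, take its image in $T\otimes_{P[U]}\widetilde C[U]$. Keep only those terms that are a $T$-multiple of $X^pz$ times a monomial of degree $m$ in the $Y_b$. Write their sum as $\pi(\xi)X^pz$, with $\pi(\xi)\in T[Y_0,\dots,Y_q]$.

Over $T$, every term of the differential removes a factor $h_\nu u_a$. Since $z$ contains all these odd generators, $\pi$ kills boundaries. If $\xi$ is a cycle, consider the terms of $\partial\xi$ involving $X^p$, the variables $Y_b$, and all factors of $z$ except $h_2u_a$. Their vanishing says that $\phi=\pi(\xi)$ satisfies \eqref{pde}.

Over the field $\R(\tau_{ab})$, the equations \eqref{pde} come from $q$ independent constant vector fields on a space of dimension $q+1$. Their solutions of degree $m$ are thus the multiples of $\kappa^m$. The minors $\delta_b$ have no common factor, so Gauss's lemma gives $\pi(\xi)\in T\kappa^m$. We obtain a homogeneous $P[U]$-linear map
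\[\pi/\kappa^m\colon H_*(\widetilde C[U])\longrightarrow T.\]
Its image is an ideal, and it contains $\Theta$, the image of $\zeta$. Let $c\leq\binom{q+1}2$ be the least polynomial degree of a nonzero element of this ideal. A homogeneous class mapping to such an element is indecomposable, and it has the stated excess and degree.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}, and of Theorem~\ref{range}(b)]
Given $i\geq0$, put $x=i/(4g)$, and let $q$ be an integer nearest to $x$. Then $|q-x|\leq\min(x,\frac12)$. So $m=i-2gq$ is nonnegative, and $(q-x)^2\leq x/2$. Proposition~\ref{cycles} with $p=0$ shows that $H_0^A(\W_i^M)_k\neq0$ for some
\[k\geq i+2q(i-2gq)=i+\frac{i^2}{4g}-4g(q-x)^2\geq\frac i2+\frac{i^2}{4g}.\]
For this $k$, condition \eqref{span} fails in homological degree $n=\frac{k+i}2\leq\frac k2+\sqrt{gk}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
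For $q=1$, Proposition~\ref{cycles} gives an indecomposable class in $H_n(F_k(M))$ with
\[k=2g+3m+2p+2c,\qquad n=2g+2m+2p+c,\qquad c\in\{0,1\}.\]
Fix $p_0\geq d$. For $s\geq0$, take $m=2s$ and $p=p_0+(d-3)s$. Then $k\to\infty$ with $s$, while
\[dn-(d-1)k=2g+2p_0-(d-2)c.\]
So at least one of the two nonnegative values $i=2g+2p_0$ and $i=2g+2p_0-d+2$ has the required property. Now let $p_0$ vary.
\end{proof}

\begin{remark}\label{sharp}
Let $g=1$, and let $Q$ be the cokernel of $C_i\to C_{i-2}$. It has generators and relations in degrees $\leq3i$, and $H_2^A(Q)_k\cong H_0^A(Z_i)_k$ for $k>3i$. By Theorem~\ref{main}, $\deg H_2^A(Q)\geq i^2/4$ for $i>12$. Thus the exponent in Theorem~\ref{syzygies} is optimal.
\end{remark}

\subsection{Questions}\label{questions}

Our results settle the order of growth of the stable range, but not its leading constant.

\begin{question}
For $M$ as in Theorem~\ref{main}, does $i^{-2}\deg H_0^A(\W_i^M)$ converge as $i\to\infty$? All its limit points lie between $\frac1{4g}$ and $\frac4g$.
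\end{question}

The lower bounds and Theorem~\ref{higher} hold with integer coefficients, since minimal generators commute with tensoring with $\Q$. The upper bounds use characteristic zero in an essential way, notably in Lemmas~\ref{bott} and~\ref{laplace}. We therefore leave open the following question, which goes back to \cite{MW}.

\begin{question}
Is $\W_i^M$ finitely generated with integer coefficients? If so, is its generation degree still quadratic in $i$?
\end{question}

\end{document}
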